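\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pls}{\mathscr{P}^{\infty}}
\newcommand{\coA}{{\mathit{co}\mathscr{A}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{The Rate of Convergence to the Phase Limit Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

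\begin{abstract}
Nisse and Sottile showed that the arguments of far-away points of a subvariety of a complex torus accumulate on the coamoebae of its initial varieties. We find the rate of this convergence, show that it also holds for the points themselves, and bound the number and size of the weights involved. All are governed by one maximum likelihood degree, and examples show that the rate is sharp. For varieties of dimension $d$ and degree $\delta$, in any codimension, the optimal exponent is asymptotic to $\delta^{-d}$.
\end{abstract}

\maketitle

\section{Introduction}

The coamoeba $\coA(X)$ of a subvariety $X$ of $\T^n=(\C^*)^n$ records the arguments of its points, as the amoeba records the logarithms of their moduli. The behavior of the amoeba at infinity is captured by the logarithmic limit set of Bergman~\cite{Berg} and Bieri and Groves~\cite{BiGr}. The counterpart for coamoebae is the \emph{phase limit set} $\pls(X)$, which consists of the limits of $\arg(x_k)$ along sequences in $X$ that leave every compact set. Nisse and Sottile~\cite[Theorem~1]{NS} proved that
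\begin{equation}\label{E:NS}
 \overline{\coA(X)}=\coA(X)\cup\pls(X)
 \qquad\text{and}\qquad
 \pls(X)=\bigcup_{w\neq0}\coA(\ini_wX),
\end{equation}
where $\ini_wX$ is the initial variety of weight $w$; see also Johansson~\cite{Jo}. They later showed that the closed coamoebae attached to the rays of the tropical variety suffice, and noted that some rays may be redundant~\cite[Section~1]{NS2}. Limit sets in other compact tori were described by Peterzil and Starchenko~\cite{PS} and by Dinh and Vu~\cite{DV}.

Formula~\eqref{E:NS} identifies a limit, but does not say how quickly it is approached. Semi-algebraicity gives some exponential rate, and for curves the rate can be read off from Puiseux expansions. We know of no earlier sharp bound in higher dimension. Ours uses the \emph{maximum likelihood degree} (ML degree) of a subvariety of $\T^n$, which is the number of critical points of $\sum\gamma_k\log z_k$ on its smooth locus for general $\gamma\in\C^n$. For a smooth variety this is the absolute value of the Euler characteristic~\cite{FK,Huh}.

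\begin{theorem}\label{T:one}
Let $X\subset\T^n$ be irreducible with finite stabilizer, let $z^a$ be a monomial that is not constant on $X$, and let $D$ be the ML degree of a general fiber of $z^a\colon X\to\C^*$. There are a constant $C$ and weights $u_1,\dots,u_r\in\Z^n$ with
\[
 \langle a,u_j\rangle>0\qquad\text{and}\qquad \sum_{j=1}^r\langle a,u_j\rangle\le D,
\]
such that every $x\in X$ with $|x^a|$ sufficiently small satisfies
\begin{align}
 \dist\Bigl(\arg x,\ \bigcup_{j=1}^r\coA(\ini_{u_j}X)\Bigr)&\le C|x^a|^{1/D},\label{E:phase}\\
 \dist\Bigl(x,\ \bigcup_{J\neq\emptyset}\ini_{u_J}X\Bigr)&\le C|x^a|^{1/D}.\label{E:point}
\end{align}
Here $J\subset\{1,\dots,r\}$, $u_J=\sum_{j\in J}u_j$, and distances are taken in the flat invariant metrics.
\end{theorem}

No smoothness or genericity is assumed. The hypotheses on $X$ cost nothing: components may be treated separately, and a variety with infinite stabilizer equals $\ini_wX$ for some $w\ne0$. Letting $x^a\to0$ in~\eqref{E:phase} already refines~\eqref{E:NS}, as it shows that at most $D$ closed coamoebae account for all limiting arguments. Inequality~\eqref{E:point} controls moduli as well as arguments, and so extends~\eqref{E:NS}, with its rate, to every compact quotient of $\T^n$ (Corollary~\ref{C:quotient}).

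Write $\|\Log x\|=\max_k\bigl|\log|x_k|\bigr|$ and $X_L=\{x\in X:\|\Log x\|\ge L\}$. The degree of $X$ is that of its closure in $\PP^n$.

\begin{theorem}\label{T:two}
Let $X\subset\T^n$ be irreducible of dimension $d$ and degree $\delta$, where $0<d<n$. Set
\[
 E=\delta\bigl(\delta+\min\{n-d-1,\,d\}\bigr)^{d-1}.
\]
There is a constant $C$ such that
\[
 \dist\Bigl(x,\ \bigcup_{w\ne0}\ini_wX\Bigr)\le Ce^{-\|\Log x\|/E}\qquad\text{for all }x\in X.
\]
In particular, the Hausdorff distance between $\arg(X_L)$ and $\pls(X)$ is at most $Ce^{-L/E}$. If $X$ is a component of the zero set of polynomials of degree at most $\delta'$, then the same holds with $E=(2\delta')^{n-1}$.
\end{theorem}

Thus $E=\delta^d$ for curves and for hypersurfaces. The exponent in Theorem~\ref{T:one} is optimal in every dimension, even for the distance to the whole phase limit set.

\begin{theorem}\label{T:three}
Let $d\ge1$, $b\ge3$, and $n=d+1$. There is an irreducible hypersurface $X\subset\T^n$ of degree $b+d-1$ with finite stabilizer for which the monomial $z_n$ has $D=b^d$. It contains a path $x(t)$ such that, as $t\to0^+$, we have $e^{-\|\Log x(t)\|}=|x_n(t)|\to0$ and
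\[
 \dist\bigl(\arg x(t),\pls(X)\bigr)\ge c\,|x_n(t)|^{1/D}
\]
for some constant $c>0$.
\end{theorem}

Let $E(d,\delta)$ be the infimum of the numbers $E$ for which the Hausdorff estimate of Theorem~\ref{T:two} holds for all irreducible varieties of dimension $d$ and degree $\delta$, in tori of any dimension. Then
\[
 (\delta-d+1)^d\ \le\ E(d,\delta)\ \le\ \delta(\delta+d)^{d-1}\qquad\text{for }\delta\ge d+2,
\]
so $E(d,\delta)\sim\delta^d$ as $\delta\to\infty$. We do not determine the lower order terms when $d\geq2$. The same examples show that $(2\delta')^{n-1}$ has the right order in $\delta'$.

The proof of Theorem~\ref{T:one} has two steps. First we show that at each point of $X$ where $z^a$ is small, one of the $u_j$ is almost tangent. The residue computation behind this comes from the Horn--Kapranov uniformization~\cite{Kap,Huh1}, and for smooth $X$ the hyperplanes $u_j^\perp$ are critical slopes in the sense of Sattelberger and van der Veer~\cite{SV}. Using polar varieties to compute {\L}ojasiewicz exponents is an idea of Teissier~\cite{Te}. The almost tangent direction may change from point to point, so one cannot simply follow it. The second step instead shows that an alternating sum of translates of $X$ over the vertices of a cube nearly cancels.

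Section~\ref{S:defs} collects background, and Section~\ref{S:examples} contains examples, including those of Theorem~\ref{T:three}. Theorems~\ref{T:one} and~\ref{T:two} are proved in Sections~\ref{S:main} and~\ref{S:degree}.

\section{Initial varieties, conormal varieties and integration}\label{S:defs}

The exponential map identifies $\T^n$ with $\C^n/2\pi\sqrt{-1}\Z^n$. We give it the resulting flat metric and volume form $\vol$, and we regard its tangent spaces as $\C^n$. Balls of radius less than $\pi$ are Euclidean, and $\arg\colon\T^n\to\U^n=\R^n/2\pi\Z^n$ does not increase distances. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\C^n$ and $|\cdot|$ for the Hermitian norm. The \emph{stabilizer} of $X$ is $\{z\in\T^n:zX=X\}$.

For $w\in\Z^n$, put $t^w=(t^{w_1},\dots,t^{w_n})$. Then $\ini_wX$ is the fiber over $t=0$ of the closure in $\C\times\T^n$ of $\{(t,x):t\ne0,\ t^wx\in X\}$, and only finitely many different initial varieties occur~\cite[Sections~2 and~4.1]{NS}. We treat them as sets.

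\begin{lemma}\label{L:initial}
Let $w\in\Z^n$ and $x\in\T^n$.
\begin{enumerate}
\item[(a)] If $\dist(x,\ini_wX)>s$, then $\dist(t^wx,X)>s$ for all small $t>0$.
\item[(b)] If $x\in\ini_wX$, then $\dist(t^wx,X)\to0$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dist(t^wx,X)=\dist(x,t^{-w}X)$. Part (a) follows from the compactness of closed balls. For (b), the holomorphic function $t$ is nowhere locally constant on the closure above, so it is an open map.
\end{proof}

Let $X$ be irreducible with smooth locus $X_{\rm sm}$. Its \emph{conormal variety} $\Lambda$ is the closure in $\T^n\times\C^n$ of
\[
 \Lambda^\circ=\{(y,\gamma): y\in X_{\rm sm},\ \langle\gamma,T_yX\rangle=0\}.
\]
It is irreducible of dimension $n$ and stable under scaling $\gamma$. On $\Lambda^\circ$ we have
\begin{equation}\label{E:Liouville}
 \langle\gamma,d\log y\rangle=\sum_k\gamma_k\frac{dy_k}{y_k}=0.
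\end{equation}
The fiber of $\Lambda^\circ$ over $\gamma$ is the set of critical points of $\langle\gamma,\log z\rangle$ on $X_{\rm sm}$. For general $\gamma$, these are nondegenerate and avoid any prescribed proper subvariety of $X$.

We use two theorems of Lelong~\cite[Chapter~3]{Ch}. Complex analytic sets have locally finite volume and satisfy Stokes' theorem for smooth compactly supported forms. Also, an analytic set of pure dimension $d$ through the center of a Euclidean ball of radius $s$ has volume at least $\pi^ds^{2d}/d!$ in that ball.

Finally, let $F\colon S\to S'$ be a smooth map of real manifolds of equal dimension whose fibers have at most $N$ isolated points. The area formula gives
\begin{equation}\label{E:count}
 \int_S|F^*\mu|\le N\int_{S'}|\mu|
\end{equation}
for every form $\mu$ of top degree. Such an $N$ exists when the fibers form a family definable in the o-minimal structure $\R_{\rm an}$, that is, a family defined using polynomials and analytic functions restricted to compact cubes~\cite[Section~4]{DM}.

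\section{Curves and slowly converging hypersurfaces}\label{S:examples}

\begin{example}
Let $X$ be a curve. Then $D$ is the degree of the function $z^a$ on its smooth completion. In a local coordinate $s$ at a zero of $z^a$, we have $x(s)=s^u(c+O(s))$ with $c\in\T^n$ and $\langle a,u\rangle>0$. The numbers $\langle a,u\rangle$ sum to $D$ over these zeros. The point $s^uc$ lies on $\ini_uX$, and its distance from $x(s)$ is $O(|s|)=O(|x(s)^a|^{1/\langle a,u\rangle})$. This is Theorem~\ref{T:one} for curves.
\end{example}

In higher dimensions, arguments may converge faster than points. For instance, the coamoeba of the plane $x+y+z+1=0$ lies in its phase limit set~\cite[Section~1]{NS2}. To prevent this we use a monomial in the interior of the Newton polytope.

\begin{proof}[Proof of Theorem~\ref{T:three}]
Put $m_k=be_k-e_{k+1}$ for $1\le k\le d$ and $m_n=(b-1)e_n$. Let $X$ be defined by
\[
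 f=\sum_{k=1}^d z^{m_k}-d+\sqrt{-1}\,\bigl(z_n^{b-1}-z_1\bigr).
\]
We have
\[
 e_1=\sum_{k=1}^d b^{-k}m_k+\frac{b^{-d}}{b-1}\,m_n,
\]
and these positive coefficients sum to $1/(b-1)<1$. So the Newton polytope of $f$ is the $n$-simplex with vertices $0,m_1,\dots,m_n$, and $e_1$ is in its interior. In particular $X$ has finite stabilizer. Minkowski summands of a simplex are homothetic to it and $m_1$ is primitive, so $f$ is irreducible. Multiplying $f$ by $z_2\cdots z_n$ shows that $X$ has degree $b+d-1$.

Let $G$ be the set of $\theta$ in a small ball about $0\in\U^n$ with $\langle m_k,\theta\rangle>0$ for $1\le k\le d$. If $\arg z\in G$, then every term of $f$ at a vertex of the simplex has argument in $(0,\pi]$, so these terms lie in an open half-plane. Initial forms of $f$ for $w\ne0$ involve only these terms, and hence do not vanish at $z$. By~\eqref{E:NS}, $G$ does not meet $\pls(X)$.

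Define $x\in\T^n$ by $x_1=t$ and $x_{k+1}=x_k^b/\zeta$, so that $x^{m_k}=\zeta$ for $k\le d$. Then $x_k$ is $t^{b^{k-1}}$ times a power of $\zeta$, and $f(x)=0$ becomes
\[
 d\cdot(\zeta-1)=\sqrt{-1}\,(t-x_n^{b-1}).
\]
The implicit function theorem gives a solution $\zeta=1+\sqrt{-1}\,t/d+O(t^2)$, and thus a path $x(t)$ in $X$ for small $t>0$. Its argument tends to $0$, and $\langle m_k,\arg x(t)\rangle=t/d+O(t^2)$ for $k\le d$. So the distance from $\arg x(t)$ to the complement of $G$ is at least a positive multiple of $t$, while $e^{-\|\Log x(t)\|}=|x_n(t)|\sim t^{b^d}$.

It remains to compute $D$. Theorem~\ref{T:one}, whose proof does not use this section, now gives $D\ge b^d$. For a general fixed value of $z_n$, the critical points on the fiber are isolated solutions of $f=0$ and $\gamma_1z_k\partial_kf=\gamma_kz_1\partial_1f$ for $2\le k\le d$. These equations are supported in the simplex with vertices $0,m_1,\dots,m_{d-1},be_d$, which has normalized volume $b^d$. Kouchnirenko's bound~\cite{Ko} gives $D\le b^d$.
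\end{proof}

\section{Convergence to the initial varieties}\label{S:main}

Let $X\subsetneq\T^n$ be irreducible of dimension $d$, let $0\neq a\in\Z^n$, and let $E$ be a positive integer. We call $u_1,\dots,u_r\in\Z^n$ a \emph{tangent system} for $(X,a,E)$ if $\langle a,u_j\rangle>0$ for every $j$ and there is a constant $K$ with
\begin{equation}\label{E:tangent}
 \min_j\ \dist(u_j,T_yX)\le K|y^a|^{1/E}\qquad\text{for all }y\in X_{\rm sm}.
\end{equation}
The left side is bounded, so only small values of $|y^a|$ matter, and a tangent system remains one when $E$ is increased. Theorem~\ref{T:one} is the combination of Propositions~\ref{P:tangent} and~\ref{P:cube}, proved in the two subsections below.

\subsection{Almost tangent directions}

\begin{proposition}\label{P:tangent}
Under the hypotheses of Theorem~\ref{T:one}, there is a tangent system for $(X,a,D)$ with $\sum_j\langle a,u_j\rangle\le D$.
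\end{proposition}

\begin{proof}
We first show that $\gamma\colon\Lambda\to\C^n$ is dominant. If not, every nonempty fiber of $\Lambda^\circ\to\C^n$ contains a curve, on which $\langle\gamma,d\log y\rangle$ vanishes. At some place of this curve the vector $u$ of orders of $y_1,\dots,y_n$ is nonzero, and taking residues gives $\langle\gamma,u\rangle=0$. Thus $\Lambda^\circ$ is the union of the countably many subvarieties $\{\langle\gamma,u\rangle=0\}$ with $0\ne u\in\Z^n$, and so equals one of them. That $u$ is everywhere tangent to $X$, so $t^u$ stabilizes $X$ for all $t$, a contradiction.

Hence $\C(\Lambda)$ is a finite extension of $\C(\gamma)$. The coefficients of the characteristic polynomial of $y^a$ in this extension are homogeneous of degree zero, as $\Lambda$ is stable under scaling. Clearing denominators gives
\[
 \Phi(t,\gamma)=\sum_k\Phi_k(\gamma)\,t^k\qquad\text{with}\qquad\Phi(y^a,\gamma)=0\text{ on }\Lambda,
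\]
where the $\Phi_k$ are forms of a common degree $D'$ with no common factor, and $\Phi_0\neq0$. As $y^a$ is not constant, $D'>0$.

We factor $\Phi_0$. Let $h(\gamma)$ be an irreducible polynomial. Since $\min_k\ord_h\Phi_k=0$, Gauss's lemma shows that $\ord_h\Phi_0$ is the sum of the positive valuations of the roots of $\Phi$. That is,
\[
 \ord_h\Phi_0=\sum_\nu f_\nu\max\{0,\nu(y^a)\},
\]
where $\nu$ runs over the valuations of $\C(\Lambda)$ above $\ord_h$, normalized to have value group $\Z$, and $f_\nu$ is the residue degree. Each $\nu$ is the order of vanishing along a prime divisor of the normalization of $\C^n$ in $\C(\Lambda)$, and this divisor maps onto $\{h=0\}$. Put $u=(\nu(y_1),\dots,\nu(y_n))$. The residue of~\eqref{E:Liouville} along the divisor is $\langle\gamma,u\rangle$, which therefore vanishes on $\{h=0\}$. So if $\nu(y^a)=\langle a,u\rangle$ is positive, then $h$ is proportional to $\langle\gamma,u\rangle$. List the vectors $u$ of all such valuations, for all $h$, as $u_1,\dots,u_r$. After scaling $\Phi$,
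\begin{equation}\label{E:factor}
 \Phi_0(\gamma)=\prod_{j=1}^r\langle\gamma,u_j\rangle^{n_j},\qquad n_j\ge\langle a,u_j\rangle>0,\qquad\sum_jn_j=D'.
\end{equation}

Next we show that $D'\le D$. We have $\Phi=\Psi^m$, where $\Psi$ is irreducible and $m$ is the degree of the map $(y^a,\gamma)\colon\Lambda\to\{\Psi=0\}$. By~\eqref{E:factor}, $\Psi(0,a)\ne0$, so $\Psi(t,\gamma+\lambda a)$ has degree $D'/m$ in $\lambda$. It follows that
\[
 \Lambda\longrightarrow\C\times(\C^n/\C a),\qquad(y,\gamma)\longmapsto(y^a,\ \gamma\bmod a)
\]
is dominant of degree $D'$. For general $(t,\gamma)$, its fiber consists of $D'$ points $(y,\gamma+\lambda a)$, where $y\in X_{\rm sm}$ and $a$ does not annihilate $T_yX$. Then $y$ determines $\lambda$, and $y$ is a critical point of $\langle\gamma,\log z\rangle$ on the smooth locus of $X\cap\{z^a=t\}$. Thus $D'\le D$.

Finally, let $y\in X_{\rm sm}$ with $|y^a|\le1$. The equation $\Phi(y^a,\gamma)=0$ gives $|\Phi_0(\gamma)|\le C|y^a|$ for every unit vector $\gamma$ annihilating $T_yX$. The norm of the linear form $\langle\cdot,u_j\rangle$ on this annihilator is $\dist(u_j,T_yX)$. There is a $c>0$, depending only on $n$ and $r$, such that the set where a linear form has modulus less than $c$ times its norm occupies less than $1/r$ of the measure of the unit sphere. So we may choose $\gamma$ with $|\langle\gamma,u_j\rangle|\ge c\dist(u_j,T_yX)$ for all $j$. Now~\eqref{E:factor} gives~\eqref{E:tangent} with $E=D'$, and hence with $E=D$.
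\end{proof}

\subsection{An alternating sum over a cube}

\begin{proposition}\label{P:cube}
If $u_1,\dots,u_r$ is a tangent system for $(X,a,E)$, then there is a constant $C$ such that~\eqref{E:phase} and~\eqref{E:point} hold, with $E$ in place of $D$, for all $x\in X$ with $|x^a|$ sufficiently small.
\end{proposition}

We detect whether a point is near $X$ by a localized, signed volume of a tube around $X$, in the spirit of Weyl~\cite{We}. Fix a smooth even function $\psi\colon\R\to[0,1]$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Let $0<R\le1$ and $\rho=\epsilon R$, where $0<\epsilon\le1/4$ will be chosen shortly. Put
\[
 q=\tfrac12|\gamma|^2,\qquad P(y,\gamma)=y\cdot\exp(\overline\gamma),\qquad
 \omega_x=\psi\bigl(\dist(\cdot,x)/R\bigr)\vol,
\]
and for $x\in\T^n$ define
\[
 A(x)=\int_\Lambda\psi(q/\rho^2)\,P^*\omega_x .
\]
On the support of the integrand, $|\gamma|\le2\rho$ and $\dist(y,x)\le3R$. Thus $A$ is continuous, and $A(x)=0$ if $\dist(x,X)>3R$.

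\begin{lemma}\label{L:lower}
There are $\epsilon$ and $c_0>0$, depending only on $X$, such that $|A(x)|\ge c_0R^{2n}$ for all $x\in X$ and $0<R\le1$.
\end{lemma}

\begin{proof}
Let $Y_l$ and $N_l$, for $1\le l\le2n$, be the real coordinates of $\log y$ and of $\overline\gamma$. Then
\[
 P^*\vol=\bigwedge_l(dY_l+dN_l)=\sum_j\Omega_j,
\]
where $\Omega_j$ collects the terms with $j$ factors $dY_l$. On $\Lambda^\circ$ we have $\Omega_j=0$ for $j>2d$. For fixed $y$, the vector $\overline\gamma$ ranges over the orthogonal complement of $T_yX$. In unitary coordinates adapted to $T_yX$, we see that $\Omega_{2d}$ is the product of the volume forms of $X$ and of this complement. It vanishes nowhere on the connected manifold $\Lambda^\circ$, so it has constant sign.

Both cutoff functions equal $1$ when $\dist(y,x)\le R/2$ and $|\gamma|\le\rho$. By Lelong's bound, the contribution of $\Omega_{2d}$ to $A(x)$ has absolute value at least $cR^{2d}\rho^{2n-2d}=c\epsilon^{2n-2d}R^{2n}$.

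Each term of $\Omega_j$ is the pullback of a coordinate volume form under a map given by $j$ of the $Y_l$ and $2n-j$ of the $N_l$. These finitely many maps do not depend on $x$, $R$, or $\epsilon$, and their fibers form semi-algebraic families. By~\eqref{E:count}, $\Omega_j$ contributes at most $CR^j\rho^{2n-j}$ in absolute value. For $j<2d$ this is at most $C\epsilon^{2n-2d+1}R^{2n}$, so any sufficiently small $\epsilon$ will do.
\end{proof}

Fix this $\epsilon$. For $t\in(0,1)^r$ and $J\subset\{1,\dots,r\}$, write $t_J=\prod_{j\in J}t_j^{u_j}\in\T^n$.

\begin{lemma}\label{L:upper}
Let $u_1,\dots,u_r$ be a tangent system for $(X,a,E)$. There is a constant $C_0>0$ such that for all $x\in\T^n$, $0<R\le1$, and $t\in(0,1)^r$,
\[
 \Bigl|\sum_J(-1)^{|J|}A(x\,t_J)\Bigr|\le C_0\,|x^a|^{1/E}R^{2n-1}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=|x^a|^{1/E}$. For $\sigma\in(0,2)^r$, write $\sigma^{Eu}=\prod_j\sigma_j^{Eu_j}$. On $W=\Lambda^\circ\times(0,2)^r$, define
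\[
 p=P(y,\gamma)\,\sigma^{-Eu}\qquad\text{and}\qquad
 \xi_j=\frac{E}{\sigma_j}\operatorname{Re}\langle\gamma,u_j\rangle .
\]
By~\eqref{E:Liouville}, $\operatorname{Re}\langle\gamma,d\log P\rangle=\operatorname{Re}\langle\gamma,d\overline\gamma\rangle=dq$. Hence $dq=\operatorname{Re}\langle\gamma,d\log p\rangle+\sum_k\xi_kd\sigma_k$. As $\omega_x$ has top degree on $\T^n$, this gives
\begin{equation}\label{E:dq}
 p^*\omega_x\wedge dq=p^*\omega_x\wedge\sum_k\xi_k\,d\sigma_k .
\end{equation}

On the support of $\psi(q/\rho^2)p^*\omega_x$ we have $|\gamma|\le2\rho$ and $\dist(y,x\sigma^{Eu})\le3$. Since every $\langle a,u_k\rangle\ge1$ and $\sigma_k<2$, we have there
\[
 |y^a|^{1/E}\le C\kappa\prod_k\sigma_k^{\langle a,u_k\rangle}\le C'\kappa\,\sigma_j\qquad\text{for every }j.
\]
Also $|\langle\gamma,u_j\rangle|\le|\gamma|\dist(u_j,T_yX)$. By~\eqref{E:tangent}, there is a constant $C_1>0$, independent of $x$ and $R$, such that on this support
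\begin{equation}\label{E:small}
 \min_j|\xi_j|<\eta,\qquad\text{where }\eta=C_1\kappa\rho .
\end{equation}

Let $\beta_j=\beta_j(\sigma_j)$ be smooth functions with values in $[0,1]$, compact support in $(0,2)$, and total variation $2$. Put $\widetilde\beta_j=\beta_j\,\psi(\xi_j/\eta)$. For $b_j$ in the span of $\beta_j$ and $\widetilde\beta_j$, define
\[
 I(b_1,\dots,b_r)=\int_W\psi(q/\rho^2)\,p^*\omega_x\wedge db_1\wedge\dots\wedge db_r .
\]
By~\eqref{E:small}, near each point of the support of $\psi(q/\rho^2)p^*\omega_x$ one of the functions $\beta_j-\widetilde\beta_j$ vanishes identically. So $I(\beta_1-\widetilde\beta_1,\dots,\beta_r-\widetilde\beta_r)=0$. By multilinearity, $I(\beta_1,\dots,\beta_r)$ is a signed sum over nonempty $J$ of the integrals $I_J=I(b_1,\dots,b_r)$ with $b_j=\widetilde\beta_j$ for $j\in J$ and $b_j=\beta_j$ otherwise.

We estimate $I_J$. Choose $i\in J$. The form $\widetilde\beta_i\,\psi(q/\rho^2)\,p^*\omega_x\wedge\bigwedge_{j\ne i}db_j$ is smooth on $\T^n\times\C^n\times(0,2)^r$. It has compact support, because $\sigma$, $\gamma$, and $p$ are confined to compact sets. Stokes' theorem on $\Lambda\times(0,2)^r$ and~\eqref{E:dq} give
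\[
 I_J=\pm\rho^{-2}\sum_k\int_W\widetilde\beta_i\,\psi'(q/\rho^2)\,\xi_k\ p^*\omega_x\wedge d\sigma_k\wedge\bigwedge_{j\ne i}db_j .
\]
A term with $k\notin J$ vanishes, since $d\sigma_k\wedge d\beta_k=0$. A term with $k\in J$ contains $\widetilde\beta_k$ or $d\widetilde\beta_k$ as a factor, so $|\xi_k|\le2\eta$ on its support.

Expand each $d\widetilde\beta_j$ by the product rule. Every resulting integrand is bounded in absolute value by $2\eta\sup|\psi'|\cdot|F^*\mu|$, where
\[
 F=\bigl(p,\ \sigma_k,\ (s_j)_{j\ne i}\bigr)\colon\ W\cap\{|\gamma|<1\}\longrightarrow\T^n\times(0,2)\times\R^{r-1},
\]
each $s_j$ is either $\sigma_j$ or $\xi_j$, and $\mu$ is the product of $\omega_x$, the length form on $(0,2)$, and the corresponding forms $d\beta_j(s_j)$ or $d(\psi(s_j/\eta))$. Thus $\int|\mu|=2^r\int\omega_x\le CR^{2n}$. There are finitely many maps $F$. They are definable in $\R_{\rm an}$ and do not depend on $x$, $R$, or the $\beta_j$. By~\eqref{E:count},
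\[
 |I(\beta_1,\dots,\beta_r)|\le C\eta\rho^{-2}R^{2n}=C_0\,\kappa R^{2n-1},
\]
with $C_0$ independent of $x$, $R$, and the $\beta_j$.

On the other hand, Fubini's theorem gives
\[
 I(\beta_1,\dots,\beta_r)=\pm\int_{(0,2)^r}A(x\sigma^{Eu})\,\beta_1'(\sigma_1)\cdots\beta_r'(\sigma_r)\,d\sigma .
\]
Let $\beta_j$ tend to the indicator function of $[t_j^{1/E},1]$, so that $\beta_j'$ tends to the difference of the point masses at the endpoints. As $A$ is continuous, the integral tends to $\pm\sum_J(-1)^{|J|}A(x\,t_J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cube}]
Let $x\in X$ and put $R=(2C_0/c_0)|x^a|^{1/E}$, which is at most $1$ when $|x^a|$ is small. By Lemmas~\ref{L:lower} and~\ref{L:upper}, the term $A(x)$ exceeds the whole alternating sum in absolute value. So some other term is nonzero, and we conclude:
\begin{equation}\label{E:vertex}
 \text{for every $t\in(0,1)^r$ there is a $J\ne\emptyset$ with $\dist(x\,t_J,X)\le3R$.}
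\end{equation}

Suppose that $\dist(x,\ini_{u_J}X)>3R$ for every $J\ne\emptyset$. Taking $t_1=\dots=t_r$ small, Lemma~\ref{L:initial}(a) contradicts~\eqref{E:vertex}. This proves~\eqref{E:point}.

Suppose next that $\dist(\arg x,\coA(\ini_{u_j}X))>3R$ for every $j$. We choose $t_1,\dots,t_r$ in turn. Once $t_1,\dots,t_{j-1}$ are chosen, the finitely many points $x\,t_{J}$ with $J\subset\{1,\dots,j-1\}$ have the same argument as $x$, so they are at distance more than $3R$ from $\ini_{u_j}X$. By Lemma~\ref{L:initial}(a), we may choose $t_j$ so that $\dist(x\,t_{J\cup\{j\}},X)>3R$ for all these $J$. The resulting $t$ contradicts~\eqref{E:vertex}. This proves~\eqref{E:phase}, and completes the proofs of the proposition and of Theorem~\ref{T:one}.
\end{proof}

\section{Exponents in terms of the degree}\label{S:degree}

Let $X$, $d$, $\delta$, and $\delta'$ be as in Theorem~\ref{T:two}, and let $a=\pm e_i$.

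\begin{lemma}\label{L:ML}
If $z_i$ is not constant on $X$, then the ML degree $D$ of its general fiber satisfies $D\le\delta(\delta+n-d-1)^{d-1}$ and $D\le(2\delta')^{n-1}$.
\end{lemma}

\begin{proof}
Put $m=n-1$ and $e=d-1$. The general fiber $Y\subset\T^m$ has pure dimension $e$ and degree at most $\delta$. Let $N\subset\PP^m\times(\PP^m)^*$ be the projective conormal variety of its closure, which has pure dimension $m-1$, and let $H,H'$ be the two hyperplane classes. The number $H^jH'^{\,m-1-j}\cdot N$ vanishes for $j>e$, and for $j\le e$ it is a polar degree. Polar degrees are unchanged by a general projection onto a hypersurface in $\PP^{e+1}$~\cite[Section~4]{Pi}. B\'ezout's theorem, applied to the equation of this hypersurface and its partial derivatives, bounds that number by $\delta(\delta-1)^{e-j}$.

A critical point $y$ of $\langle\gamma,\log z\rangle$ on $Y$ gives the point $(y,y^*)\in N$ with $y_0=1$, $y^*_k=\gamma_k/y_k$ for $k\geq1$, and $y_0^*=-\sum\gamma_k$. It lies in the fiber over $[\gamma]$ of the rational map $N\dashrightarrow\PP^{m-1}$ given by the forms $y_1y_1^*,\dots,y_my_m^*$ of bidegree $(1,1)$. Therefore
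\[
 D\le(H+H')^{m-1}\cdot N\le\delta\sum_{j=0}^e\binom{m-1}{j}(\delta-1)^{e-j}\le\delta(\delta-1+m-e)^e,
\]
where we used $\binom{m-1}{j}\le\binom ej(m-e)^j$. This is the first bound.

For the second, let $g=(g_1,\dots,g_{m-e})$ consist of general linear combinations of the given equations, restricted to $\T^m$. The components of $Y$ are components of $g^{-1}(0)$. Choose $h\in\C^{m-e}$ general, so that $th$ is a regular value of $g$ for small $t\ne0$. Normalize the variety $\{g(z)=th\}\subset\T^m\times\C$, and consider a divisor of the normalization above a component of $Y\times\{0\}$. At its general point, the normalization is smooth, the divisor maps locally isomorphically to $Y$, and $t=s^l$ for some local equation $s$ of the divisor. So near a general point of $Y$ there is a holomorphic map $\phi(y,s)$, for $y\in Y$ and small $s$, with $\phi(y,0)=y$ and $g(\phi(y,s))=s^lh$.

For general $\gamma$, the $D$ critical points on $Y$ are nondegenerate and lie at such points. By the implicit function theorem, they deform to $D$ nondegenerate critical points on the smooth variety $g^{-1}(th)$. These give isolated solutions $(z,\lambda)$ of
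\[
 g(z)=th,\qquad\sum_j\lambda_j\,z_k\partial_kg_j(z)=\gamma_k\quad(1\le k\le m).
\]
B\'ezout's theorem on $\PP^m\times\PP^{m-e}$ gives $D\le\binom me(\delta')^m\le(2\delta')^m$.
\end{proof}

We remove the dependence of the first bound on $n$ by projecting to $2d+1$ coordinates. A projection may have infinite stabilizer, so we now allow this.

\begin{proposition}\label{P:degree}
Whatever the stabilizer of $X$, there is a tangent system for $(X,a,E)$, where $E=\delta(\delta+\min\{n-d-1,d\})^{d-1}$.
\end{proposition}

\begin{proof}
We first prove this for $E=\delta(\delta+n-d-1)^{d-1}$, by induction on $d$. If $z_i$ is constant on $X$, then~\eqref{E:tangent} is trivial, so assume it is not. If the stabilizer is finite, apply Proposition~\ref{P:tangent} and Lemma~\ref{L:ML}. Otherwise $X$ is invariant under some subgroup $t^u$ with $u\ne0$. If the $i$th entry of $u$ is nonzero, then $u$ or $-u$ is a tangent system. If not, then $d\ge2$. Choose $k$ so that the $k$th entry of $u$ is nonzero. The variety $X'=X\cap\{z_k=1\}\subset\T^{n-1}$ has pure dimension $d-1$ and degree at most $\delta$. Every $y\in X_{\rm sm}$ has the form $t^uy'$ for a smooth point $y'$ of $X'$, and then $y_i=y'_i$ and $T_{y'}X'\subset T_yX$. So tangent systems for the components of $X'$ together form one for $X$.

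It remains to treat $n>2d+1$ and $E=\delta(\delta+d)^{d-1}$. Suppose that there is no tangent system. Enumerating the possible weights, we find points $y^{(k)}\in X_{\rm sm}$ such that, with $T_k=T_{y^{(k)}}X$ and $\kappa_k=|(y^{(k)})^a|^{1/E}$,
\begin{equation}\label{E:far}
 \dist(w,T_k)/\kappa_k\longrightarrow\infty\qquad\text{for every $w\in\Q^n$ with $w_i\ne0$.}
\end{equation}
In particular $\kappa_k\to0$. By continuity, we may assume that every coordinate projection sends $y^{(k)}$ to a smooth point of the closure of the image of $X$. After passing to a subsequence, one set $B$ of $d$ indices gives a largest Pl\"ucker coordinate of every $T_k$. Then
\[
 T_k=\bigl\{(\ell_{1,k}(v),\dots,\ell_{n,k}(v)):v\in\C^B\bigr\},
\]
where the linear forms $\ell_{l,k}$ have coefficients of modulus at most $1$, and $\ell_{l,k}(v)=v_l$ for $l\in B$.

Let $V_l$ be the set of $v\in\Q^B$ such that $\ell_{l,k}(v)=w_l+O(\kappa_k)$ for some fixed $w_l\in\Q$. This is a subspace of $\Q^B$, and it can only grow on passing to a subsequence. Pass to a subsequence maximizing $\sum_l\dim V_l$, so that further subsequences do not change the $V_l$. Since $\dim\Q^B=d$, the intersection $V$ of all the $V_l$ is already the intersection of at most $d$ of them. Let $S$ be a set of $2d+1$ indices containing these, the set $B$, and $i$.

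The closure of the projection of $X$ to $\T^S$ has dimension $d$ and degree at most $\delta$, and its tangent space at the image of $y^{(k)}$ is the projection of $T_k$. By the first paragraph, it has a tangent system with exponent $E$. So along a subsequence, some fixed $w\in\Z^S$ with $w_i\ne0$ is within $O(\kappa_k)$ of the projection of $T_k$. Then $v=w|_B$ satisfies $\ell_{l,k}(v)=w_l+O(\kappa_k)$ for all $l\in S$, so $v\in V$. Hence $w$ extends to a vector in $\Q^n$ within $O(\kappa_k)$ of $T_k$, which contradicts~\eqref{E:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Each $x\in X$ has $|x^a|=e^{-\|\Log x\|}$ for one of the $2n$ vectors $a=\pm e_i$. For the first value of $E$, Propositions~\ref{P:cube} and~\ref{P:degree} give the inequality outside a compact set, and it holds everywhere after increasing $C$. For the second value, use Theorem~\ref{T:one} and Lemma~\ref{L:ML} if the stabilizer is finite. If it is infinite, the distance is zero.

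Applying $\arg$ and~\eqref{E:NS}, every point of $\arg(X_L)$ is within $Ce^{-L/E}$ of $\pls(X)$. Conversely, $\pls(X)$ lies in the closure of $\arg(X_L)$ by definition.
\end{proof}

The argument map is the quotient of $\T^n$ by $\R_{>0}^n$. Because Theorem~\ref{T:two} concerns the points themselves, any other compact quotient may take its place.

\begin{corollary}\label{C:quotient}
Let $X$ and $E$ be as in Theorem~\ref{T:two}. Let $\Gamma\subset\T^n$ be a closed subgroup with compact quotient, and let $\Pi\colon\T^n\to\T^n/\Gamma$ be the quotient map. The set of limits of $\Pi(x_k)$ along sequences in $X$ that leave every compact set is
\[
 \bigcup_{w\ne0}\overline{\Pi(\ini_wX)}.
\]
Its Hausdorff distance from $\Pi(X_L)$, in the quotient metric, is at most $Ce^{-L/E}$.
\end{corollary}

\begin{proof}
The union is finite, and hence closed. By Theorem~\ref{T:two}, every point of $\Pi(X_L)$ is within $Ce^{-L/E}$ of it, so it contains all the limits. Conversely, let $y\in\ini_wX$ with $0\ne w\in\Z^n$. As $\T^n/\Gamma$ is a compact group, there is a sequence of integers $k\to\infty$ along which $\Pi(2^{-kw})\to1$. By Lemma~\ref{L:initial}(b), there are $x_k\in X$ with $\dist(x_k,2^{-kw}y)\to0$. These points leave every compact set, and $\Pi(x_k)\to\Pi(y)$. The set of limits is $\bigcap_L\overline{\Pi(X_L)}$, so it is closed and lies in the closure of each $\Pi(X_L)$. Both claims follow.
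\end{proof}

\end{document}
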